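\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\M}{\mathbb{M}}
\newcommand{\sd}{\operatorname{sdepth}}
\newcommand{\pf}{\noindent{\bf Proof}\ \ }
\newcommand{\epf}{\hfill$\Box$\medskip}
\newtheorem{definition}{Definition}[section]
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{example}[definition]{Example}
\newtheorem{theorem}[definition]{Theorem}

\begin{document}
\title{\bf Involutive Cones and Stanley Depth of Powers of Monomial Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper the separation of variables into multiplicative and non-multiplicative ones is applied to the powers of a monomial ideal $I$ in a polynomial ring $S$. Herzog conjectured that the Stanley depths of $S/I^m$ and of $I^m$ are constant for large $m$. We disprove both statements, over any field, and show that either sequence can behave as irregularly as its computational complexity allows. A set $N$ of integers $m\geq 2$ has the form $\{m\geq2 \mid \sd S/I^m\geq s\}$ if and only if $N$, written in unary, belongs to NP. The same holds for $\sd I^m$. In particular, the Stanley depth may alternate forever or take its larger value exactly at the primes, and its convergence is undecidable. The proof places non-multiplicative prolongations so that every optimal decomposition into involutive cones has to solve a prescribed tiling problem.
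\end{abstract}

\section{Introduction}
\noindent
A Stanley decomposition of a monomial ideal $I\subset S=K[x_1,\ldots,x_n]$, or of the quotient $S/I$, splits its monomials into finitely many cones. Each cone consists of the multiples of one monomial by a chosen set of variables. The Stanley depth is the largest $s$ such that all cones can be given at least $s$ variables. Stanley~\cite{Stanley} conjectured that it is never smaller than the depth. Duval, Goeckner, Klivans and Martin~\cite{DGKM} refuted this for quotients. Herzog, Vladoiu and Zheng~\cite{HVZ} showed how to compute the Stanley depth, and Woodroofe~\cite{Woodroofe} recently proved that the computation is NP-hard.

The ordinary depth of powers is well understood. By Brodmann's theorem~\cite{Brodmann} the depth of $S/I^m$ is eventually constant, and H\`a, Nguyen, Trung and Trung~\cite{HNTT} showed that there is no further restriction on it. Herzog~\cite{Herzog} conjectured the analogue of Brodmann's theorem:
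\begin{quote}
\em For every monomial ideal $I$ the sequences $\sd S/I^m$ and $\sd I^m$ are constant for $m\gg0$.
\end{quote}
The closest earlier results are due to Seyed Fakhari. He proved convergence for the symbolic powers of squarefree ideals~\cite{SF17}, and compared the Stanley depths of integral closures of powers~\cite{SF13}. His survey~\cite{SF19} discusses the conjecture. We know of no earlier counterexample to either half of it.

Cones are also the basic object of the involutive method. Gerdt and Blinkov~\cite{GB} freed it from the particular rules of Janet, Thomas and Pommaret. They allowed any separation of the variables for which the resulting cones are disjoint or nested, and they tested a separation on the non-multiplicative prolongations of the generators. Apel~\cite{Apel} was the first to apply this method to Stanley's conjecture. In~\cite{GB} the separation is given, and prolongations are added until the cones fill the ideal. Here we go the opposite way: the prolongations are put in place first, and they dictate the separation.

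In the present paper we disprove both halves of Herzog's conjecture. We begin with the necessary properties of involutive cones (Sect.3). Then we translate the tilings of a cube into disjoint families of cones (Sect.4), and show that the monomials for cubes of all sizes can be placed in the powers of one ideal (Sect.5). This leads to ideals for which the Stanley depth of the $m$-th power records whether the cube of side $m$ can be tiled. Quotients are treated first (Sect.6). For ideals (Sect.7) one needs a further device, built from the non-continuous cyclic division of~\cite{GB}. Finally (Sect.8), we prove that the sets of exponents on which the Stanley depth reaches a given value are exactly the unary NP sets. Thus the sequences need not even be eventually periodic.

\section{Preliminaries}
\noindent
Throughout, $K$ is an arbitrary field. The variables of the polynomial ring $S$ are specified in each construction, and $n$ is their number. We write:
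\begin{center}
\begin{tabular}{ll}
$\M$ & the set of monomials of $S$;\\
$\M(Z)$ & the set of monomials in a set $Z$ of variables;\\
$(Z)$ & the ideal generated by $Z$;\\
$\overline Z$ & the product of the variables in $Z$;\\
$\Lambda_k$ & the cube $\{0,\ldots,k\}^\rho$ of side $k+1$, where $k\geq0$;\\
$\varepsilon_1,\ldots,\varepsilon_\rho$ & the unit vectors of $\mathbb{Z}^\rho$.
\end{tabular}
\end{center}
A monomial ideal is identified with the set of its monomials.

\section{Involutive Cones}

\begin{definition}{\em
The set $u\M(Z)$, where $u\in\M$, is the {\em involutive cone} with {\em apex} $u$. The variables in $Z$ are {\em multiplicative} for it, and all others are {\em non-multiplicative}. A {\em decomposition} of $E\subseteq\M$ is a partition of $E$ into finitely many cones. We denote by $\nu(E)$ the least $r$ such that $E$ has a decomposition with at most $r$ non-multiplicative variables in each cone, and put $\nu(\emptyset)=0$. Then
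$$\sd I=n-\nu(I),\qquad \sd S/I=n-\nu(\M\setminus I).$$
}\end{definition}

The following facts will be used without comment. A cone contains the greatest common divisor of any two of its elements. In a decomposition of an ideal every minimal generator is an apex. The value of $\nu$ on a disjoint union is at most the maximum of its values on the parts. On a product of sets in disjoint groups of variables it is at most the sum. Lastly, $\nu(\M\setminus(u))\leq1$: sort the monomials by the first variable whose exponent is smaller than in $u$, and by that exponent.

Call $E$ {\em elementary} if it is obtained from monomial ideals by finitely many unions, intersections and differences. Cones are elementary, and so are all sets of monomials below. Given a set $Z$ of variables, the {\em fibre} $E_u$ over $u\in\M(Z)$ consists of the monomials $u'$ in the remaining variables such that $uu'\in E$.

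\begin{proposition}\label{thomas}
If $E$ is elementary, then $\nu(E)\leq |Z|+\max_{u\in\M(Z)}\nu(E_u)$.
\end{proposition}

\pf We use the Thomas completion~\cite[Prop.~4.5]{GB}. Let $h$ bound all exponents in the generators of the ideals that define $E$. To each divisor $u$ of $\overline Z^{\,h}$ assign the multiplicative variables $x\in Z$ with $\deg_x u=h$. These cones decompose $\M(Z)$, and the fibre is constant on each of them. Multiply each cone by a decomposition of its fibre. \epf

The next result is due to Bir\'o, Howard, Keller, Trotter and Young.

\begin{proposition}[\cite{BHKTY}]\label{biro}
The ideal generated by $l$ variables has $\nu=\lfloor l/2\rfloor$.
\end{proposition}

\begin{example}\label{cyclic}{\em
Consider the separation from~\cite[Example~4.8]{GB}:
\begin{center}
\begin{tabular}{|c|c|c|}\hline\hline
apex & multiplicative & non-multiplicative\\ \hline
$x$ & $x,z$ & $y$\\
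$y$ & $x,y$ & $z$\\
$z$ & $y,z$ & $x$\\ \hline\hline
\end{tabular}
\end{center}
There it shows that local involutivity need not imply involutivity, because the cones miss $xyz$. More precisely, they decompose $(x,y,z)\setminus(xyz)$. This defect is what we need in Sect.7. The three cones never enter $(xyz)$, although each has only one non-multiplicative variable, and by the next proposition that variable cannot be saved.
}\end{example}

\begin{proposition}\label{count}
Let $B_1,\ldots,B_l$ be disjoint sets of variables of odd sizes, and let $r=\sum_i(|B_i|-1)/2$. Suppose that the monomials $uz_1\cdots z_l$, $z_i\in B_i$, are the apexes of pairwise disjoint cones. Then some cone has at least $r$ non-multiplicative variables. If none has more than $r$, then each has exactly $r$, all in $B_1\cup\cdots\cup B_l$.
\end{proposition}

\pf Call two apexes adjacent if they differ in just one factor $z_i$. Their least common multiple is a prolongation of each of them by one variable. By disjointness, at least one of these two prolongations is non-multiplicative. Each apex has $2r$ neighbours, and they give prolongations by distinct variables of $B_1\cup\cdots\cup B_l$. Hence the average number of non-multiplicative variables in this union is at least $r$. \epf

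\section{Tilings and Prolongations}

\begin{definition}{\em
A {\em tiling system} consists of a dimension $\rho\geq1$, a finite nonempty set $\Sigma$ of colours, and finitely many rules of the following kinds, where $1\leq a\leq\rho$ and $c,c'\in\Sigma$.
\begin{enumerate}
\item[(i)] A {\em pair rule} forbids the colour $c$ at $p$ together with $c'$ at $p+\varepsilon_a$.
\item[(ii)] A {\em lower rule} forbids $c$ at the points with $p_a=0$.
\item[(iii)] An {\em upper rule} forbids $c$ at the points with $p_a=k$.
\end{enumerate}
A {\em tiling} of $\Lambda_k$ is a map $\Lambda_k\to\Sigma$ obeying all rules.
}\end{definition}

\begin{example}\label{parity}{\em
Let $\rho=1$ and $\Sigma=\{0,1\}$. Forbid the pairs $00$ and $11$, and forbid $1$ at both ends. Then $\Lambda_k$ can be tiled if and only if $k+1$ is odd.
}\end{example}

Fix a tiling system and number its rules $1,\ldots,l$. We call $0,1,\ldots,l$ the {\em types}. The {\em options} of type $0$ are the colours. A pair rule has the two options $(0,c)$ and $(\varepsilon_a,c')$, and a lower or upper rule has the single option $(0,c)$.

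A {\em site} is a pair $(\tau,p)$, where $\tau$ is a type and $p\in\{-1,\ldots,k+1\}^\rho$. It is {\em active} if $p\in\Lambda_k$ and, in addition, $p_a=0$ when $\tau$ is a lower rule and $p_a=k$ when $\tau$ is an upper rule. A {\em selection} assigns an option of type $\tau$ to every active site $(\tau,p)$. It has a {\em conflict} if it assigns $(\delta,c)$ to a site $(\tau,p)$ and $c$ to the active site $(0,p+\delta)$. In a selection without conflicts every rule points to a place where its forbidden pattern fails. Thus such a selection exists if and only if $\Lambda_k$ can be tiled.

Let $X$ consist of the following variables:
\begin{itemize}
\item the {\em $\tau$-variables} $x_{\tau,a},y_{\tau,a}$ $(1\leq a\leq\rho)$ for every type $\tau$;
\item an {\em option variable} $h_{\tau,i}$ for every option $i$ of every type $\tau$, and one more if needed to make their number odd;
\item the {\em idle variables} $\xi_0,\ldots,\xi_{12\rho+12}$.
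\end{itemize}
Let $Z_\tau$ consist of the idle variables and the $\sigma$-variables for all $\sigma\neq\tau$. Put $s=|Z_\tau|+1$, which does not depend on $\tau$. Define
$${\bf x}_a=\xi_a\prod_\tau x_{\tau,a},\quad {\bf y}_a=\prod_\tau y_{\tau,a},\quad
G=\prod_{a=1}^\rho({\bf x}_a,{\bf y}_a),\quad
g_p=\prod_{a=1}^\rho{\bf x}_a^{\,p_a+1}{\bf y}_a^{\,k-p_a+1}.$$
For $\delta\in\{0,\pm\varepsilon_1,\ldots,\pm\varepsilon_\rho\}$ we have
\begin{equation}\label{linear}
(\,g_{p+\delta}\mid p\in\Lambda_k\,)=\Bigl(\prod_a{\bf x}_a^{\,1+\delta_a}{\bf y}_a^{\,1-\delta_a}\Bigr)G^k .
\end{equation}

For a box $\Pi=\prod_a[\alpha_a,\beta_a]\subseteq\{-1,0,1\}^\rho$ put
$$m_\sigma(\Pi)=\prod_a x_{\sigma,a}^{1+\alpha_a}y_{\sigma,a}^{1-\beta_a},$$
where the empty box has all $\alpha_a=1$ and $\beta_a=-1$. Every $m_\sigma(\Pi)$ divides $m_\sigma(\emptyset)$. Comparing exponents, we find that, in the $\sigma$-variables,
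\begin{equation}\label{see}
g_p\,m_\sigma(\Pi)\ \text{ divides }\ g_q\,m_\sigma(\{0\})\quad\Longleftrightarrow\quad q-p\in\Pi .
\end{equation}
For an option $i$ of type $\tau$ define boxes $\Pi^\sigma_{\tau,i}$ as follows. Always $\Pi^\tau_{\tau,i}=\{0\}$. For a rule $\tau$ put
$$\Pi^0_{\tau,(\delta,c)}=\{\delta\},\qquad
\Pi^\tau_{0,c}=\{\,-\delta\mid(\delta,c)\text{ is an option of }\tau\,\}.$$
The latter set lies in $\{0,-\varepsilon_a\}$ for some $a$, so it is a box. All remaining boxes are empty. Finally, put
$$f_{\tau,i}=\xi_0^\tau\prod_\sigma m_\sigma(\Pi^\sigma_{\tau,i}),\qquad
f_\tau=\xi_0^\tau\, m_\tau(\{0\})\prod_{\sigma\neq\tau}m_\sigma(\emptyset),$$
so that $f_\tau\in f_{\tau,i}\M(Z_\tau)$, and
$$C(\tau,p,i)=g_pf_{\tau,i}\,\M(Z_\tau),\qquad
C^+(\tau,p,i)=g_pf_{\tau,i}\,\M(Z_\tau\cup\{h_{\tau,i}\}).$$

\begin{proposition}\label{conflict}
A selection has no conflicts if and only if the selected cones $C(\tau,p,i)$ are pairwise disjoint.
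\end{proposition}

\pf Cones of the same type with different $p$ have different fixed exponents in the $\tau$-variables. If $\tau\neq\sigma$, then by (\ref{see}) the cones $C(\tau,p,i)$ and $C(\sigma,q,j)$ meet exactly when $q-p\in\Pi^\sigma_{\tau,i}$ and $p-q\in\Pi^\tau_{\sigma,j}$. This never happens for two rules. For a rule $\tau$ with $i=(\delta,c)$ and $\sigma=0$ it means that $q=p+\delta$ and $j=c$. \epf

\begin{definition}{\em
The {\em anchors} of a site $(\tau,p)$, and the variables that are {\em free} for them, are given by the table
\begin{center}
\begin{tabular}{|c|c|}\hline\hline
anchor & free variables\\ \hline
$g_pf_{\tau,i}h_{\tau,i}$ \ ($i$ an option of $\tau$) & $Z_\tau$ and $h_{\tau,i}$\\
$g_pf_\tau$ & $Z_\tau$ and all $h_{\tau,j}$\\ \hline\hline
\end{tabular}
\end{center}
The {\em barriers} of the site are the prolongations of its anchors by the variables of $X$ that are not free for them.
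}\end{definition}
The exponents of $\xi_0,\ldots,\xi_\rho$ in an anchor or a barrier determine its site.

\begin{proposition}\label{separate}
Let $(\tau,p)$ be active and $u\in C^+(\tau,p,i)$. Then $u$ is divisible by no anchor of another site and by no barrier, and $u\notin G^{k+5}$.
\end{proposition}

\pf Suppose that an anchor of $(\sigma,q)$ divides $u$. If $\sigma\neq\tau$, it is not of the first kind, since $u$ contains no $h_{\sigma,j}$. It is not $g_qf_\sigma$ either, by (\ref{see}) for the empty box. So $\sigma=\tau$, and (\ref{see}) gives $q=p$. A barrier of $(\tau,p)$ has too large an exponent in a $\tau$-variable, or contains an option variable other than $h_{\tau,i}$. Hence it does not divide $u$. Lastly, the total degree of $u$ in $x_{\tau,1},y_{\tau,1}$ is $k+4$. \epf

Put $s_k=s$ if $\Lambda_k$ can be tiled, and $s_k=s-1$ otherwise. The next two propositions give the two directions of the encoding.

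\begin{proposition}\label{family}
There is a finite family ${\cal C}_k$ of pairwise disjoint cones in $\M(X)$ with the following properties.
\begin{enumerate}
\item[(i)] Each cone has at least $s_k$ multiplicative variables and lies in some $C^+(\tau,p,i)$ with $(\tau,p)$ active.
\item[(ii)] The cones cover every monomial of $\M(X)$ that is divisible by an anchor of an active site and by no barrier of that site.
\end{enumerate}
\end{proposition}

\pf For every active site take the cones
\begin{equation}\label{fallback}
g_pf_\tau\,\M(Z_\tau),\qquad g_pf_{\tau,j}h_{\tau,j}\,\M(Z_\tau\cup\{h_{\tau,j}\})\quad(j\text{ an option of }\tau).
\end{equation}
They are disjoint by Proposition~\ref{separate}. They satisfy (ii), because a multiple of $g_pf_\tau$ that contains two different variables $h_{\tau,j}$ is divisible by a barrier. This settles the case $s_k=s-1$.

If $\Lambda_k$ can be tiled, take a selection without conflicts. At each active site, with selected option $i$, replace the first cone in (\ref{fallback}) and the cone with $j=i$ by $C^+(\tau,p,i)$, which contains both. The new monomials form part of $C(\tau,p,i)$ and contain no option variable. So the family remains disjoint by Proposition~\ref{conflict}. \epf

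\begin{proposition}\label{force}
Let $S$ contain the disjoint sets of variables $X$ and $Y$. Let $u\in\M$, and let $\eta_p\in\M(Y)$ for $p\in\Lambda_k$. Suppose that a family of pairwise disjoint cones has the following property. For every anchor $f$ of every active site $(\tau,p)$, the monomial $u\eta_pf$ lies in a cone with at least $s+|Y|$ multiplicative variables, each of which is in $Y$ or is free for $f$. Then $\Lambda_k$ can be tiled.
\end{proposition}

\pf Fix an active site $(\tau,p)$. The cone $\Gamma_i$ containing $u\eta_pg_pf_{\tau,i}h_{\tau,i}$ must have exactly the multiplicative variables $Y\cup Z_\tau\cup\{h_{\tau,i}\}$. Since $|Z_\tau|=s-1$, the cone containing $u\eta_pg_pf_\tau$ has some $h_{\tau,i}$ among its multiplicative variables. It therefore contains $u\eta_pg_pf_\tau h_{\tau,i}\in\Gamma_i$, and so it equals $\Gamma_i$. Taking the greatest common divisor, we get $u\eta_pg_pf_{\tau,i}\in\Gamma_i$. Hence
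$$u\eta_p\,C(\tau,p,i)\,\M(Y)\subseteq\Gamma_i .$$
Select this $i$ at $(\tau,p)$. The cone $\Gamma_i$ determines $\tau$ through its multiplicative variables, and then $p$ through its exponents in the $\tau$-variables. So different sites give disjoint cones. If the selected cones at $(\tau,p)$ and $(\sigma,q)$ had a common element $u'$, then $u\eta_p\eta_qu'$ would lie in two of them. Now apply Proposition~\ref{conflict}. \epf

\section{Powers of Monomial Ideals}
\noindent
By (\ref{linear}), the anchors and barriers generate ideals of the form $AG^k$ with $A$ independent of $k$. We now place such a sequence inside the powers of a single ideal. As in the examples of~\cite{HNTT}, some generators are chosen so that their products are absorbed by products of the others.

\begin{proposition}\label{power}
Let $A,G$ be monomial ideals and $w\in G^4$ a monomial. Let $v\neq1$ be a product of distinct variables occurring neither in $w$ nor in the minimal generators of $G$. Put
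$$H=w^5G+(w^2v^2,v^3),\qquad I=H+w^4vA,\qquad u_k=w^{5k+4}v .$$
Then for all $k\geq0$:
\begin{enumerate}
\item[(i)] $I^{k+1}=H^{k+1}+u_kAG^k$;
\item[(ii)] $u_kvG^k\subseteq H^{k+1}$;
\item[(iii)] if $u_ku\in H^{k+1}$ and $v$ does not divide the monomial $u$, then $u\in G^{k+5}$.
\end{enumerate}
\end{proposition}

\pf Since $w^6\in w^5G$, the three monomials
$$(w^4v)^2=w^6\cdot w^2v^2,\qquad w^4v\cdot w^2v^2=w^6\cdot v^3,\qquad w^4v\cdot v^3=(w^2v^2)^2$$
lie in $H^2$. So a product of $k+1$ generators of $I$ lies in $H^{k+1}$, unless one factor comes from $w^4vA$ and all others from $w^5G$. This gives (i). For (ii), note that $u_kvG^k\subseteq w^2v^2(w^5G)^k$. In (iii) the monomial $u_ku$ is not divisible by $v^2$. Hence it lies in $(w^5G)^{k+1}$, and $u\in wG^{k+1}$. \epf

\section{Stanley Depth of Quotients}
\noindent
Let $D=\{d_1,\ldots,d_{2s-1}\}$ be new variables. By Proposition~\ref{biro}, $\nu((D))=s-1$.

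\begin{theorem}\label{quot}
From a tiling system one can compute a monomial ideal $I\subset S$ such that $\sd S/I^{k+1}=s_k$ for all $k\geq0$.
\end{theorem}

\pf The variables of $S$ are $X$, $D$ and one more variable $v$. Let $A_k$ be generated by the anchors of all sites $(\tau,p)$ with $p\in\Lambda_k$. Let $B_k$ be generated by their barriers and by the anchors of the sites
\begin{equation}\label{shift}
(\tau,p+\varepsilon_a)\ \text{ for lower rules }\tau,\qquad(\tau,p-\varepsilon_a)\ \text{ for upper rules }\tau\qquad(p\in\Lambda_k),
\end{equation}
where $a$ is the direction of the rule. The sites (\ref{shift}) are inactive, and they include all inactive sites with position in $\Lambda_k$. By (\ref{linear}), $B_k+(D)A_k=AG^k$ for a fixed ideal $A$. Define $I$ by Proposition~\ref{power}, with any monomial $w\in G^4$ in the variables $X$. Then
$$I^{k+1}=H^{k+1}+u_kB_k+u_k(D)A_k .$$

Let $C$ be the union of the cones of ${\cal C}_k$. By Propositions~\ref{separate} and~\ref{power}(iii), the set $u_kC$ does not meet $I^{k+1}$. Consider the rest,
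$$E=(\M\setminus I^{k+1})\setminus u_kC,$$
and its fibres over $\M(X\cup\{v\})$. The fibre of $I^{k+1}$ over a monomial $u$ is $\emptyset$, $(D)$ or $\M(D)$. If it is $(D)$, then $u=u_ku'$ with $u'\in A_k\setminus B_k$, and $v$ does not divide $u'$ by Proposition~\ref{power}(ii). Hence $u'\in C$ by Proposition~\ref{family}(ii). It follows that every fibre of $E$ is $\emptyset$, $(D)$ or $\M(D)$. Proposition~\ref{thomas} gives $\nu(E)\leq|X|+1+(s-1)=n-s$. Together with the cones of $u_k{\cal C}_k$ this proves $\sd S/I^{k+1}\geq s_k$.

Conversely, take any decomposition of $\M\setminus I^{k+1}$, and let $f$ be an anchor of an active site. Then $u_kf\notin I^{k+1}$. Its prolongations by $v$, by the variables of $D$, and by the variables of $X$ that are not free for $f$ all lie in $I^{k+1}$. So only free variables can be multiplicative for its cone. Anchors of the first kind have $s$ free variables, whence $\sd S/I^{k+1}\leq s$. If equality holds, then $\Lambda_k$ can be tiled, by Proposition~\ref{force} with $Y=\emptyset$. \epf

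\begin{example}{\em (Continuation of Example~\ref{parity}.) Here $|X|=44$ and $s=34$. We obtain an ideal in $112$ variables with $\sd S/I^m=34$ for odd $m$ and $\sd S/I^m=33$ for even $m$.
}\end{example}

\section{Stanley Depth of Ideals}
\noindent
In a decomposition of an ideal no prolongation is forbidden outright, so the barriers have to be enforced in another way. We shall occupy each of them by a cone that is present in every optimal decomposition. Such a cone will be made rigid by a group of generators to which Proposition~\ref{count} applies.

Put $r=|X|+s-1$. This number is odd, because the number of option variables is odd. Fix a decomposition of $(D)$ in $\M(D)$ with at most $s-1$ non-multiplicative variables in each cone. Let $\Delta_j$ be its cone with apex $d_j$. By Proposition~\ref{count}, $\Delta_j$ has exactly $s$ multiplicative variables in $D$. Put also $\Delta_0=\M(\{d_1,\ldots,d_s\})$.

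\begin{definition}{\em
A {\em guard} is a triple $\gamma=(\tau,f,\Delta)$ of one of two kinds. Either $g_pf$ is an anchor of $(\tau,p)$ and $\Delta$ is one of $\Delta_1,\ldots,\Delta_{2s-1}$, or $g_pf$ is a barrier of $(\tau,p)$ and $\Delta=\Delta_0$. These conditions do not depend on $p$ and $k$. We denote by $b_\gamma$ the product of $f$ and the apex of $\Delta$. The set $N_\gamma$ consists of $X$ and the $s-1$ variables of $D$ that are non-multiplicative for $\Delta$, so $|N_\gamma|=r$. A pair $(\gamma,p)$ is {\em active} if $(\tau,p)$ is.
}\end{definition}

The variables of $S$ are now $X$, $D$ and a set $Y$, which is the disjoint union of
\begin{itemize}
\item triples $R_1,\ldots,R_{2\rho}$ and $V$, and a triple $T_\gamma$ for every guard $\gamma$;
\item a set $O$ of $r-4\rho-2$ variables;
\item one variable $e$.
\end{itemize}
The {\em blocks} of $\gamma$ are $N_\gamma,O,R_1,\ldots,R_{2\rho},V,T_\gamma$. Their sizes are odd, and the sum of $(|B|-1)/2$ over the blocks $B$ equals $r$. Let $P_\gamma$ be the product of the ideals generated by these blocks.

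Mark one variable in each of $O,R_1,\ldots,R_{2\rho},V$ and in each $T_\gamma$. Let $\pi_\gamma$ be the product of the marked variables in the blocks of $\gamma$ other than $N_\gamma$. Let $\theta$ be the product of $e$ and the marked variables of $O,R_1,\ldots,R_{2\rho},V$. Put
$$t=\prod_\gamma\overline T_\gamma,\qquad t_\gamma=t/\overline T_\gamma,\qquad
\hat g_p=g_p\kappa_p,\qquad \kappa_p=\prod_{a}\overline R_a^{\,p_a+1}\,\overline R_{\rho+a}^{\,k-p_a+1},$$
and $\hat G=\prod_a({\bf x}_a\overline R_a,\,{\bf y}_a\overline R_{\rho+a})$. Let $Q_k$ be generated by the monomials
\begin{equation}\label{cheap}
\hat g_pt,\qquad \hat g_p\overline V,\qquad \hat g_p\overline R_j\qquad(p\in\Lambda_k,\ 1\leq j\leq2\rho)
\end{equation}
and by the monomials $\hat g_qt_\gamma$, where $\gamma$ has type $\tau$ and $(\tau,q)$ is one of the sites (\ref{shift}). Put
$$F(\gamma,p)=\hat g_pt_\gamma b_\gamma\bigl(P_\gamma+(e\pi_\gamma)\bigr),\qquad
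J_k=Q_k+\sum_\gamma\sum_{p\in\Lambda_k}F(\gamma,p).$$
The terms with $(\gamma,p)$ inactive lie in $Q_k$. As in (\ref{linear}), $J_k=A\hat G^k$ for a fixed ideal $A$. Define $I$ by Proposition~\ref{power} from $A$, $\hat G$, $v=\overline V$ and a minimal generator $w$ of $\hat G^4$. Thus
$$I^{k+1}=H^{k+1}+u_kJ_k .$$

For an active pair $(\gamma,p)$ we introduce three sets.
\begin{itemize}
\item $L(\gamma,p)$ consists of the monomials $\hat g_pt_\gamma u$ with $u$ divisible by none of $\overline T_\gamma$, $\overline V$, $\overline R_1,\ldots,\overline R_{2\rho}$.
\item $W(\gamma,p)=L(\gamma,p)\cap\hat g_pt_\gamma b_\gamma P_\gamma$.
\item $U(\gamma,p)$ is the cone with apex $\hat g_pt_\gamma b_\gamma e\pi_\gamma$ and non-multiplicative variables $N_\gamma$.
\end{itemize}
If $\gamma=(\tau,f,\Delta)$, then every monomial of $U(\gamma,p)$ has $X$-part $g_pf$ and $D$-part in $\Delta$. So the cones $U(\gamma,p)$ are pairwise disjoint.

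\begin{proposition}\label{level}
Let $Q'=H^{k+1}+u_kQ_k$. Then $I^{k+1}$ is the disjoint union of $Q'$ and the sets
$$u_kW(\gamma,p),\qquad u_k\bigl(U(\gamma,p)\cap L(\gamma,p)\bigr)\qquad((\gamma,p)\text{ active}).$$
For active $(\gamma,p)$, the minimal generators of $u_kF(\gamma,p)$ are minimal generators of $I^{k+1}$.
\end{proposition}

\pf Let $u\in L(\gamma,p)$. The highest powers of $\overline R_1,\ldots,\overline R_{2\rho}$ dividing $u$ are those in $\kappa_p$. Hence $\kappa_q$ divides $u$ only for $q=p$, and $u\notin\hat G^{k+5}$. By Proposition~\ref{power}(iii), $u_ku\notin H^{k+1}$. No monomial (\ref{cheap}) divides $u$. Neither does $t_{\gamma'}$ for $\gamma'\neq\gamma$, because it is a multiple of $\overline T_\gamma$. As $(\gamma,p)$ is active, $\hat g_pt_\gamma$ is not among the remaining generators of $Q_k$. Thus, of the listed generators of $J_k$, only those of $F(\gamma,p)$ can divide $u$.

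The minimal generators of $F(\gamma,p)$ lie in $L(\gamma,p)$, so the last assertion follows. Every monomial of $F(\gamma,p)$ outside $L(\gamma,p)$ is divisible by a monomial (\ref{cheap}). Finally, $e\pi_\gamma(N_\gamma)\subseteq P_\gamma$, so $F(\gamma,p)$ is the disjoint union of $\hat g_pt_\gamma b_\gamma P_\gamma$ and $U(\gamma,p)$. \epf

\begin{proposition}\label{lower}
We have $\nu(I^{k+1})\geq r$. If $\nu(I^{k+1})=r$, then $\Lambda_k$ can be tiled.
\end{proposition}

\pf Take a decomposition of $I^{k+1}$ and an active pair $(\gamma,p)$, and write $b=u_k\hat g_pt_\gamma b_\gamma$. The minimal generators of $bP_\gamma$ are apexes by Proposition~\ref{level}. So $\nu(I^{k+1})\geq r$ by Proposition~\ref{count}.

Suppose that no cone has more than $r$ non-multiplicative variables. Proposition~\ref{count} then shows that $e$, which lies in no block, is multiplicative for all these apexes. For $x\in N_\gamma$ the cone with apex $bx\pi_\gamma$ therefore contains $bxe\pi_\gamma$. Hence $x$ is non-multiplicative for the apex $be\pi_\gamma$. As $|N_\gamma|=r$, the cone with that apex is exactly $u_kU(\gamma,p)$.

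Now let $f$ be an anchor of an active site $(\tau,p)$. Put $\eta_p=\kappa_p\theta t$ and $u=u_k\eta_pf\in I^{k+1}$. The prolongations of $u$ by the variables of $D$ lie in the cones $u_kU(\gamma,p)$ of the guards of $f$. Its prolongations by the non-free variables of $X$ lie in the cones of the guards of the corresponding barriers. None of these cones contains $u$. So each multiplicative variable of the cone containing $u$ is in $Y$ or is free for $f$. There are at least $n-r=s+|Y|$ of them, and Proposition~\ref{force} applies. \epf

\begin{proposition}\label{upper}
We have $\nu(I^{k+1})\leq r+s-s_k$.
\end{proposition}

\pf For a cone $C\in{\cal C}_k$ belonging to a site $(\tau,p)$, and also for a singleton $C$ consisting of a barrier of an active site $(\tau,p)$, put
$$\Omega_C=C\cdot\kappa_p\theta t\,\M(Y)\cdot\M(D).$$
These sets are disjoint by Proposition~\ref{separate}, and their union $\Omega$ lies in $Q_k$. Let $U$ be the union of the cones $U(\gamma,p)$. By Propositions~\ref{separate} and~\ref{family}, an anchor of an active site lies in a cone of ${\cal C}_k$ belonging to the same site. Hence $U\cap(t)\subseteq\Omega\subseteq(t)$. By Proposition~\ref{level}, $I^{k+1}$ is the disjoint union of
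$$u_kU,\qquad\text{the sets }u_kW(\gamma,p),\qquad u_k(\Omega\setminus U),\qquad E=Q'\setminus u_k(\Omega\cup U).$$
The cones of $U$ have $r$ non-multiplicative variables. We bound the other three parts in turn.

{\em The sets $W(\gamma,p)$.} Up to a monomial factor and unconstrained variables, $W(\gamma,p)$ is the product of $(N_\gamma)$, $(O)$ and $2\rho+2$ copies of the set in Example~\ref{cyclic}. By Proposition~\ref{biro}, $\nu(W(\gamma,p))\leq r$.

{\em The set $\Omega\setminus U$.} Each $\Omega_C\setminus U$ is the product of $\kappa_p\theta t\,\M(Y)$ and a set of monomials in $X\cup D$. Let $C\in{\cal C}_k$. The monomials free of $D$ form one cone, with at most $|X|-s_k+2s-1=r+s-s_k$ non-multiplicative variables. For the other monomials, every nonempty fibre over $\M(X)$ is $(D)$ or $(D)\setminus(\Delta_1\cup\cdots\cup\Delta_{2s-1})$. If $C$ is a barrier, the only nonempty fibre is $\M(D)\setminus\Delta_0$. All these fibres have $\nu\leq s-1$. Proposition~\ref{thomas} gives the bound $|X|+s-1=r$.

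{\em The set $E$.} Take fibres over the monomials in $X\cup R_1\cup\cdots\cup R_{2\rho}\cup V$. Split the monomials in the remaining variables into the strata
$$\Theta_0=(t),\qquad\Theta_\gamma=(t_\gamma)\setminus(t),\qquad\Theta_*=\text{the rest}.$$
Every fibre of $Q'$ is an ideal generated by some of the monomials $1,t,t_\gamma$, and hence is a union of strata. Let $\theta'$ be the product of $e$ and the marked variable of $O$. We examine what is left of a stratum when the fibre of $u_k(\Omega\cup U)$ is removed.
\begin{itemize}
\item From $\Theta_0$ we remove nothing or $(\theta't)$. So $\nu\leq1$.
\item From $\Theta_*$ we remove nothing. Sort its monomials by the first two guards $\gamma$ for which $\overline T_\gamma$ does not divide them. Each class is a product of principal ideals and two complements of principal ideals. So $\nu\leq2$.
\item From $\Theta_\gamma$, where $\gamma=(\tau,f,\Delta)$, we remove nothing, or else the monomials that are divisible by $\theta'$ and by the marked variable of $T_\gamma$ and have $D$-part in $\Delta$. The set $\M(D)\setminus\Delta$ is the disjoint union of the complement of a principal ideal and a monomial multiple of an ideal generated by $s-1$ variables. So it has $\nu\leq(s-1)/2$. Taking fibres over $\M(T_\gamma)$ and splitting off the non-multiples of $\theta'$, we obtain $\nu\leq3+(s-1)/2$.
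\end{itemize}
Since $s-1\geq12\rho+12$, Proposition~\ref{thomas} yields
$$\nu(E)\leq|X|+6\rho+3+3+\frac{s-1}{2}\leq|X|+s-1=r .$$
\epf

As $n-r=s+|Y|$, the last two propositions give the following result.

\begin{theorem}\label{ideal}
From a tiling system one can compute a monomial ideal $I$ such that $\sd I^{k+1}=s_k+|Y|$ for all $k\geq0$.
\end{theorem}

\section{Stanley Depth Functions}
\noindent
Theorems~\ref{quot} and~\ref{ideal}, applied to Example~\ref{parity}, already disprove both halves of Herzog's conjecture. To see how far it fails, call $N\subseteq\{2,3,\ldots\}$ a {\em unary NP set} if the language $\{1^m\mid m\in N\}$ is in NP. Apart from the restriction $m\geq2$, these are the spectra of first-order sentences~\cite{JS}. The next proposition is the standard encoding of a computation by a tiling, folded to fit a cube. We claim no novelty for it.

\begin{proposition}\label{machine}
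For every unary NP set $N$ there is a tiling system such that, for $m\geq2$, the cube $\Lambda_{m-1}$ can be tiled if and only if $m\in N$. It can be computed from a machine for $N$ and a polynomial time bound.
\end{proposition}

\pf Take a nondeterministic one-tape machine for $N$ and $j\geq2$ such that, on input $1^m$ with $m\geq2$, the machine halts in fewer than $m^j$ steps and stays within the first $m^j$ cells. Let halting configurations repeat. Put $k=m-1$ and $\rho=2j$.

Let each colour record, for every $a$, whether $p_a=0$, whether $p_a=k$, and the parity of $p_a$. Rules can enforce these records. For instance, the mark ``$p_a=0$'' is required by lower rules, and pair rules forbid it at the second point of each pair in direction $a$.

Traverse $\{0,\ldots,k\}^j$ by the snake path from the origin. Here coordinate $a$ is directed upwards if the sum of the later coordinates is even, and downwards otherwise. Each step changes the first coordinate that can still move in its direction. Consecutive points are adjacent. The records determine the next step, the two ends of the path and its first $m$ points.

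Use this path in the first $j$ coordinates for the tape, and in the last $j$ coordinates for time. Let a colour also contain the contents of a tape cell and its two neighbours, including the head and state, and the transition used at that time. We require that:
\begin{itemize}
\item tape neighbours agree on their common data;
\item the transition is legal at the head;
\item the next contents of a cell follow from the present data;
\item the first configuration is initial, and the last has no non-accepting state.
\end{itemize}
Each condition involves one point or two adjacent points. It is imposed by omitting colours or by pair rules. Tilings then correspond to accepting computations. \epf

\begin{theorem}\label{main}
For $N\subseteq\{2,3,\ldots\}$ the following are equivalent.
\begin{enumerate}
\item[(i)] $N$ is a unary NP set.
\item[(ii)] $N=\{m\geq2\mid\sd S/I^m\geq c\}$ for some monomial ideal $I$ and integer $c$.
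\item[(iii)] $N=\{m\geq2\mid\sd I^m\geq c\}$ for some monomial ideal $I$ and integer $c$.
\end{enumerate}
In (ii) and (iii) one can arrange that the Stanley depth equals $c$ for $m\in N$ and $c-1$ for all other $m\geq2$.
\end{theorem}

\pf Proposition~\ref{machine} and Theorems~\ref{quot} and~\ref{ideal} show that (i) implies (ii) and (iii) in the stronger form.

For the converse we use the following theorem of~\cite{HVZ}. Let $h$ bound the exponents in the generators of a monomial ideal $J$. The Stanley depth of $J$, respectively $S/J$, is at least $c$ if and only if the set of $\alpha\in\{0,\ldots,h\}^n$ with $x^\alpha\in J$, respectively $x^\alpha\notin J$, has a partition into intervals $[\alpha,\beta]$ in which every $\beta$ has at least $c$ coordinates equal to $h$. For $J=I^m$ with $I$ fixed one can take $h=O(m)$, and the generators of $I^m$ can be listed in time polynomial in $m$. So such a partition is a certificate that can be checked in polynomial time. \epf

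\begin{corollary}
The following statements hold both for $\sd S/I^m$ and for $\sd I^m$.
\begin{enumerate}
\item[(i)] There are $I$ and $c$ such that, for $m\geq2$, the value is $c$ if $m$ is prime and $c-1$ otherwise. In particular, the sequence need not be eventually periodic.
\item[(ii)] No algorithm decides from the generators of $I$ whether the sequence converges.
\item[(iii)] No computable function of $I$ bounds the index of stabilization for all $I$ whose sequence converges.
\end{enumerate}
\end{corollary}

\pf The primes form a unary NP set, which gives (i). Given a Turing machine, let $N$ be the set of $m\geq2$ such that it does not halt on the empty tape within $m$ steps. The corresponding ideal is computable from the machine. Its sequence converges, and for $m\geq2$ it changes its value only at the halting time. A computable bound would thus solve the halting problem, which proves (iii). For (ii), add all even numbers to $N$. The sequence then converges if and only if the machine never halts. \epf

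Our examples necessarily have powers that are not integrally closed. This follows from the rescaling argument used by Seyed Fakhari~\cite{SF13,SF17}, which we include for comparison.

\begin{proposition}
For a nonzero proper monomial ideal $I$, let $I_m$ be the integral closure of $I^m$. Then the sequences $\sd S/I_m$ and $\sd I_m$ converge. In particular, Herzog's conjecture holds for normal ideals.
\end{proposition}

\pf The Newton polyhedron of $I$ gives finitely many vectors $\lambda_j$ with non-negative integer entries and integers $c_j>0$ such that $x^\alpha\in I_m$ if and only if $\langle\lambda_j,\alpha\rangle\geq mc_j$ for all $j$. Fix $m$, let $m'$ be large, and put $q=\lceil m'/m\rceil$. Then $mc_j-1<m'c_j/q\leq mc_j$ for all $j$. So $x^\alpha\in I_m$ if and only if $x^{q\alpha}\in I_{m'}$. The preimage of a cone under $x^\alpha\mapsto x^{q\alpha}$ is empty or a cone with the same multiplicative variables. Hence, in either sequence, all sufficiently late terms are at most the $m$-th term. Choose $m$ at which the minimum is attained. \epf

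\section{Conclusion}
\noindent
Depth is determined by the homology in single multidegrees, and for powers of an ideal it stabilizes. A Stanley decomposition is a global choice of multiplicative variables. Through the disjointness of involutive cones, a choice made at one generator can be passed along the whole Newton polyhedron of $I^m$. Theorem~\ref{main} shows that this suffices to carry out any nondeterministic computation of length polynomial in $m$.

The ideals constructed here are not squarefree, they need many variables, and their Stanley depth oscillates by exactly one. We do not know whether larger oscillations can persist, or whether Herzog's conjecture holds for the ordinary powers of squarefree ideals.

\begin{thebibliography}{99}
\bibitem{Apel} J. Apel, On a conjecture of R. P. Stanley, Parts I and II, {\em J. Algebraic Combin.} 17 (2003), 39--56 and 57--74.
\bibitem{BHKTY} C. Bir\'o, D. M. Howard, M. T. Keller, W. T. Trotter and S. J. Young, Interval partitions and Stanley depth, {\em J. Combin. Theory Ser. A} 117 (2010), 475--482.
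\bibitem{Brodmann} M. Brodmann, The asymptotic nature of the analytic spread, {\em Math. Proc. Cambridge Philos. Soc.} 86 (1979), 35--39.
\bibitem{DGKM} A. M. Duval, B. Goeckner, C. J. Klivans and J. L. Martin, A non-partitionable Cohen--Macaulay simplicial complex, {\em Adv. Math.} 299 (2016), 381--395.
\bibitem{GB} V. P. Gerdt and Yu. A. Blinkov, Involutive bases of polynomial ideals, {\em Math. Comput. Simulation} 45 (1998), 519--541.
\bibitem{HNTT} H. T. H\`a, H. D. Nguyen, N. V. Trung and T. N. Trung, Depth functions of powers of homogeneous ideals, {\em Proc. Amer. Math. Soc.} 149 (2021), 1837--1844.
\bibitem{Herzog} J. Herzog, A survey on Stanley depth, in {\em Monomial Ideals, Computations and Applications}, Lecture Notes in Math. 2083, Springer, 2013, 3--45.
\bibitem{HVZ} J. Herzog, M. Vladoiu and X. Zheng, How to compute the Stanley depth of a monomial ideal, {\em J. Algebra} 322 (2009), 3151--3169.
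\bibitem{JS} N. D. Jones and A. L. Selman, Turing machines and the spectra of first-order formulas, {\em J. Symbolic Logic} 39 (1974), 139--150.
\bibitem{SF13} S. A. Seyed Fakhari, Stanley depth of the integral closure of monomial ideals, {\em Collect. Math.} 64 (2013), 351--362.
\bibitem{SF17} S. A. Seyed Fakhari, Stanley depth and symbolic powers of monomial ideals, {\em Math. Scand.} 120 (2017), 5--16.
\bibitem{SF19} S. A. Seyed Fakhari, On the Stanley depth of powers of monomial ideals, {\em Mathematics} 7 (2019), 607.
\bibitem{Stanley} R. P. Stanley, Linear Diophantine equations and local cohomology, {\em Invent. Math.} 68 (1982), 175--193.
\bibitem{Woodroofe} R. Woodroofe, Partitionability is NP-complete, arXiv:2610.27083 (2026).
\end{thebibliography}
\end{document}
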